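\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Leb}{\mathscr L}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of non-uniqueness of integral curves]
{A short proof of non-uniqueness of integral curves for divergence-free Sobolev vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge2$ we exhibit a continuous divergence-free vector field in
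$C([0,1];W^{1,d}(\T^d;\R^d))$ such that any two points of $\T^d$ are joined by an integral curve,
however the field is modified on a negligible set. This contains the theorem of Pitcho and Sorella
on almost everywhere non-uniqueness of integral curves in $W^{1,r}$, $r<d$. The field translates
finitely many small balls during each gap of the middle-thirds Cantor set, and the curves are built
by passing from one ball to another. The proof needs neither convex integration nor the continuity
equation.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Sobolev vector fields, integral curves, non-uniqueness, Cantor set.

\medskip\noindent
{\sc MSC (2020): 34A12 - 35A02 - 35Q49 - 46E35.}

\section{Introduction}

This note is concerned with the ordinary differential equation
\begin{equation}\label{eq:ode}
\begin{cases}
\gamma'(t)=u(t,\gamma(t)),\\
\gamma(0)=x
\end{cases}
\end{equation}
on the torus $\T^d=\R^d/\Z^d$, for a divergence-free vector field $u:[0,1]\times\T^d\to\R^d$ with
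Sobolev regularity in space.

If $u$ is Lipschitz, exactly one solution leaves each point. For Sobolev fields, DiPerna and Lions
\cite{DPL} proved that there is an essentially unique way to choose one solution for almost every $x$
so that the Lebesgue measure is compressed by at most a bounded factor. Ambrosio \cite{A04} extended
this to BV fields. The choice is called the \emph{regular Lagrangian flow}. Its uniqueness does not
tell us how many solutions of \eqref{eq:ode} there are to choose from, and to discuss that question
we need two definitions.

\begin{definition}
An \emph{integral curve} of a Borel map $v:(0,1)\times\T^d\to\R^d$ is an absolutely continuous
$\gamma:[0,1]\to\T^d$ which satisfies $\gamma'(t)=v(t,\gamma(t))$ for a.e.\ $t$. It \emph{starts} at
$\gamma(0)$.
\end{definition}

Graphs of curves are negligible in space-time, so two fields which agree almost everywhere can have
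different integral curves.

\begin{definition}
A \emph{representative} of $u$ is a Borel map $v:(0,1)\times\T^d\to\R^d$ which agrees with $u$
outside an $\Leb^{d+1}$-negligible set.
\end{definition}

For divergence-free fields in $C([0,1];W^{1,r})$ with $r>d$, Caravenna and Crippa \cite{CC} showed
that only one integral curve starts at almost every point. Bru\`e, Colombo and De Lellis \cite{BCDL}
extended this to gradients in the Lorentz space $L^{d,1}$. They also showed that for $r<d$ uniqueness
can fail on a set of positive measure, for every representative. Pitcho and Sorella then obtained a
set of full measure and any finite number of curves.

\begin{theorem}[{\cite[Theorem 1.3]{PS}}]\label{t:main}
Let $d\ge2$, $N\in\N$, $1\le r<d$ and $s<\infty$. There exists a divergence-free
$u\in C([0,1];W^{1,r}(\T^d;\R^d)\cap L^s)$ such that every representative of $u$ has at least $N$
integral curves starting at $x$, for $\Leb^d$-a.e.\ $x\in\T^d$.
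\end{theorem}

The proof in \cite{PS} builds $N$ nonnegative solutions of the continuity equation by convex
integration, following \cite{MS,BCDL}, with a separate argument for $d=2$. It then applies Ambrosio's
superposition principle \cite{A08}.

Explicit constructions came later. Kumar \cite{K} found a H\"older continuous field in
$C([0,1];W^{1,r})$, $r<d$, with two integral curves from almost every point. His additional curves
travel inside a moving Cantor set of measure zero, where a representative may take arbitrary values,
so that argument does not give Theorem~\ref{t:main}. Bru\`e, Colombo and Kumar
\cite[Section 2]{BCK} used a fixed point argument to insert rescaled copies of the field between the
steps of Kumar's construction. They obtained two nonnegative integrable solutions of the continuity
equation with the same datum. By the superposition principle, this gives non-uniqueness for every
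representative. Their construction, adapted to non-Osgood fields in \cite{CK}, is the earlier work
closest to this note.

We give a direct and elementary proof of Theorem~\ref{t:main}. It turns out to be convenient to
prove more.

\begin{theorem}\label{t:join}
Let $d\ge2$. There exists a divergence-free $u\in C([0,1];W^{1,d}(\T^d;\R^d)\cap C^0)$ such that, for
every representative $v$ of $u$ and all $x,y\in\T^d$, some Lipschitz integral curve $\gamma$ of $v$
satisfies $\gamma(0)=x$ and $\gamma(1)=y$.
\end{theorem}

Thus one field serves for all $N$, $r$ and $s$, and uncountably many integral curves start at
\emph{every} point. The endpoint $r=d$ comes at no extra cost. That non-uniqueness persists there was
already pointed out by Colombo and Sorella \cite[Remark 1.2]{CS}, who note that the method of
\cite{BCK} can be adapted to reach it.

Two observations make the proof short. The first is that we can iterate on a single curve, with the
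field fixed in advance, so that there is no density to keep track of. A jump of size $\delta$ in the
curve is replaced by a piece of true trajectory, preceded and followed by jumps of size $\delta/4$.
The second is that this step only asks the field to join nearby points \emph{approximately}, which
finitely many moving balls can do, however small they are. The balls of one step need not fit inside,
or be matched with, those of any other step. Their radii can therefore be chosen last, to make the
Sobolev norm small. The curve may also sit anywhere near the centre of its ball, and this freedom
lets it avoid the set $\{v\ne u\}$.

Several ingredients are borrowed. Divergence-free fields which carry a small ball or cube rigidly
appear in \cite{BCDL,K}, and supports are separated by generic translations in
\cite[Lemma 4.2]{BCDL}. The recursive alternation of such motions with rearrangements at finer scales
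is present in \cite{BCK}. Fubini's theorem is used to pass between representatives in \cite{PS}. The
estimate in Lemma~\ref{l:block} is a form of the classical fact that points have zero
$W^{1,d}$-capacity. No result of the papers above is assumed. In particular we neither use nor reprove
the statement on $L^p$ densities \cite[Theorem 1.4]{PS} from which Theorem~\ref{t:main} was first
derived.

\section{Preliminary lemmas}

From now on $d\ge2$ is fixed, $\dist$ is the distance on $\T^d$, and $B_\sigma\subset\R^d$ is the
open ball of radius $\sigma$ about the origin. Functions with compact support in $B_{1/2}$ are also
regarded as functions on $\T^d$.

\subsection{Building blocks}

\begin{lemma}\label{l:block}
There is $M=M(d)$ with the following property. For all $\xi\in\R^d$ and $\sigma>0$ there exists a
divergence-free $W\in C_c^\infty(B_\sigma;\R^d)$ such that
\[
W=\xi\ \text{ near the origin},\qquad \|W\|_{C^0}\le M|\xi|,\qquad \|DW\|_{L^d}\le\sigma .
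\]
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and define $V\in C^\infty_c(B_1;\R^d)$ by
\[
V_i(x):=\frac1{d-1}\sum_{j=1}^d\partial_j\big[\chi(x)(\xi_ix_j-x_i\xi_j)\big].
\]
The bracket is antisymmetric in $i,j$, so $V$ is divergence-free. Moreover $V=\xi$ on $B_{1/2}$, and
$|V|\le M|\xi|$ with $M=M(d)$. For $n\ge1$ set
\[
W(x):=\frac1n\sum_{k=n+1}^{2n}V(2^kx).
\]
This field is divergence-free, supported in $B_{2^{-n}}$, equal to $\xi$ near the origin and bounded
by $M|\xi|$. The gradient of $x\mapsto V(2^kx)$ has the same $L^d$ norm as $DV$ and vanishes outside
the annulus $\{2^{-k-1}<|x|<2^{-k}\}$. These annuli are disjoint, so
$\|DW\|_{L^d}^d=n^{1-d}\|DV\|_{L^d}^d$. It suffices to take $n$ large.
\end{proof}

\subsection{Joining nearby points approximately}

\begin{lemma}\label{l:approx}
For every $\delta>0$ there exists a divergence-free $w\in C_c^\infty((0,1)\times\T^d;\R^d)$ such
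that:
\begin{itemize}
\item[(i)] $\|w(t,\cdot)\|_{C^0}\le 2M\delta$ and $\|Dw(t,\cdot)\|_{L^d}\le2\delta$ for every $t$;
\item[(ii)] if $\tilde w$ is a representative of $w$ and $\dist(x,y)\le\delta$, then $\tilde w$ has a
$2\delta$-Lipschitz integral curve $\beta$ with $\dist(\beta(0),x)\le\delta/4$ and
$\dist(\beta(1),y)\le\delta/4$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Choice of the paths.} There are finitely many pairs
$(x_j,\xi_j)\in\T^d\times\overline{B_\delta}$, $1\le j\le m$, such that
\begin{gather}
\min_j\big(\dist(x,x_j)+|\xi-\xi_j|\big)<\delta/8
\qquad\text{for all }(x,\xi)\in\T^d\times\overline{B_\delta},\label{eq:net}\\
x_i+\tau\xi_i\ne x_j+\tau\xi_j\qquad\text{for all $i<j$ and }\tau\in[0,1].\label{eq:disjoint}
\end{gather}
Indeed, compactness gives \eqref{eq:net} with $\delta/16$ in place of $\delta/8$. Condition
\eqref{eq:disjoint} asks that $x_j$ avoid the segments $x_i+[0,1](\xi_i-\xi_j)$, $i<j$, which are
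negligible in $\T^d$ because $d\ge2$. We achieve it by moving $x_2,\dots,x_m$ in turn, each by less
than $\delta/16$.

Fix a smooth $h:[0,1]\to[0,1]$ with $h=0$ near $0$, $h=1$ near $1$ and $|h'|\le2$, and put
$c_j(t):=x_j+h(t)\xi_j$. By \eqref{eq:disjoint} and compactness there is
$0<\sigma<\min\{1/2,\delta/m\}$ such that $\dist(c_i(t),c_j(t))\ge2\sigma$ for all $t$ and all
$i\ne j$.

\smallskip
\emph{Definition of $w$ and proof of (i).} Let $W_j$ be given by Lemma~\ref{l:block} for $\xi_j$ and
$\sigma$, and set
\[
w(t,x):=h'(t)\sum_{j=1}^mW_j\big(x-c_j(t)\big).
\]
This field is smooth, divergence-free, and zero for $t$ near $0$ and $1$. At each time the summands
have disjoint supports, so $|w|\le2M\delta$. Also $\|Dw(t,\cdot)\|_{L^d}\le2m\sigma\le2\delta$.

\smallskip
\emph{Proof of (ii).} Write $y=x+\xi$ with $|\xi|\le\delta$, and let $j$ attain the minimum in
\eqref{eq:net}. Since $W_j=\xi_j$ near the origin, every sufficiently small $z\in\R^d$ satisfies
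\[
w(t,c_j(t)+z)=h'(t)\xi_j=c_j'(t)\qquad\text{for all }t .
\]
Let $Z:=\{\tilde w\ne w\}$. By Fubini's theorem and translation invariance,
\[
\int_{\T^d}\int_0^1\mathbf 1_Z(t,c_j(t)+z)\,dt\,dz=\Leb^{d+1}(Z)=0 .
\]
Hence $\beta:=c_j+z$ is an integral curve of $\tilde w$ for almost every sufficiently small $z$.
Choose such a $z$ with $|z|<\delta/8$. Then $|\beta'|\le2\delta$, and both $\dist(\beta(0),x)$ and
$\dist(\beta(1),y)$ are at most $\dist(x,x_j)+|\xi-\xi_j|+|z|<\delta/4$.
\end{proof}

\section{Iteration scheme}

Let $K_0:=[0,1]$, and obtain $K_{q+1}$ by deleting the open middle third of each component of $K_q$.
We call the $2^q$ deleted intervals the \emph{gaps of generation $q$}. Their length is
$\ell_q:=3^{-q-1}$. Put $\delta_q:=\sqrt d\,4^{-q}$ and $L:=6\sqrt d$, so that
\begin{equation}\label{eq:param}
2\delta_q/\ell_q=L\,(3/4)^q .
\end{equation}
Given a Borel field $v$, we consider $L$-Lipschitz curves $\gamma_q:[0,1]\to\T^d$ which satisfy the
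inductive conditions
\begin{gather}
\gamma_q'(t)=v(t,\gamma_q(t))\qquad\text{for a.e. }t\in(0,1)\setminus K_q,\label{eq:ind1}\\
\dist(\gamma_q(a),\gamma_q(b))\le\delta_q\qquad\text{for every component $[a,b]$ of }K_q.
\label{eq:ind2}
\end{gather}

\begin{prop}\label{p:step}
There exists a divergence-free $u\in C([0,1];W^{1,d}(\T^d;\R^d)\cap C^0)$ with the following property.
Let $v$ be a representative of $u$, let $q\ge0$, and let $\gamma_q$ be an $L$-Lipschitz curve
satisfying \eqref{eq:ind1} and \eqref{eq:ind2}. Then there is an $L$-Lipschitz curve $\gamma_{q+1}$
which satisfies \eqref{eq:ind1} and \eqref{eq:ind2} at level $q+1$, and which agrees with $\gamma_q$
outside $K_q$ and at $t=0,1$.
\end{prop}

\subsection{Definition of the vector field}
Let $w_q$ be the field of Lemma~\ref{l:approx} for $\delta=\delta_q$. On each gap $(t_0,t_0+\ell_q)$
of generation $q$ set
\[
u_q(t,x):=\frac1{\ell_q}\,w_q\Big(\frac{t-t_0}{\ell_q},x\Big),
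\]
and let $u_q(t,\cdot):=0$ at all other times. We define
\[
u:=\sum_{q\ge0}u_q .
\]
Distinct gaps are disjoint, so $u=u_q$ on the gaps of generation $q$.

\section{Proof of Proposition \ref{p:step}}

\subsection{Estimates on the vector field}
Each $u_q$ is smooth and divergence-free. By Lemma~\ref{l:approx}(i) and \eqref{eq:param},
\[
\sup_{t\in[0,1]}\big(\|u_q(t,\cdot)\|_{C^0}+\|Du_q(t,\cdot)\|_{L^d}\big)\le(M+1)L\,(3/4)^q .
\]
The series defining $u$ therefore converges in $C([0,1];W^{1,d}\cap C^0)$, and its sum is
divergence-free.

\subsection{Definition of the new curve}
Outside $K_q$ we set $\gamma_{q+1}:=\gamma_q$. Let $[a,b]$ be a component of $K_q$ and let $(a',b')$
be its middle third. The map $(\tau,x)\mapsto\ell_q\,v(a'+\ell_q\tau,x)$ is a representative of $w_q$.
By \eqref{eq:ind2} and Lemma~\ref{l:approx}(ii), it has a $2\delta_q$-Lipschitz integral curve
$\beta$ with
\begin{equation}\label{eq:ends}
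\dist(\gamma_q(a),\beta(0))\le\delta_{q+1},\qquad \dist(\beta(1),\gamma_q(b))\le\delta_{q+1}.
\end{equation}
We define $\gamma_{q+1}$ on $[a,b]$ in three pieces:
\begin{itemize}
\item on $[a,a']$ it follows a shortest path from $\gamma_q(a)$ to $\beta(0)$ at constant speed;
\item on $[a',b']$ it is given by $\gamma_{q+1}(t):=\beta\big((t-a')/\ell_q\big)$;
\item on $[b',b]$ it follows a shortest path from $\beta(1)$ to $\gamma_q(b)$ at constant speed.
\end{itemize}
The values at $a$ and $b$ are unchanged, so $\gamma_{q+1}$ is continuous and agrees with $\gamma_q$
at $t=0,1$. Each new piece has speed at most $2\delta_q/\ell_q\le L$, so $\gamma_{q+1}$ is
$L$-Lipschitz. By the choice of $\beta$ we have $\gamma_{q+1}'(t)=v(t,\gamma_{q+1}(t))$ for a.e.\
$t\in(a',b')$, which extends \eqref{eq:ind1} to level $q+1$. Finally, the components of $K_{q+1}$ are
the intervals $[a,a']$ and $[b',b]$, so \eqref{eq:ends} is \eqref{eq:ind2} at level $q+1$. \qed

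\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t:join}}
Let $u$ be the field of Proposition~\ref{p:step}. Fix a representative $v$ and points $x,y\in\T^d$.
Let $\gamma_0$ be a shortest path from $x$ to $y$, run at constant speed. Since
$\dist(x,y)\le\sqrt d=\delta_0$, this curve is $L$-Lipschitz and satisfies \eqref{eq:ind2} for $q=0$,
while \eqref{eq:ind1} is void. Proposition~\ref{p:step} now produces $L$-Lipschitz curves
$\gamma_1,\gamma_2,\dots$ from $x$ to $y$ which satisfy \eqref{eq:ind1}, with $\gamma_p=\gamma_q$
outside $K_q$ whenever $p\ge q$.

By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to an $L$-Lipschitz curve $\gamma$
with $\gamma(0)=x$ and $\gamma(1)=y$. For every $q$ we have $\gamma=\gamma_q$ on the open set
$(0,1)\setminus K_q$, so $\gamma'(t)=v(t,\gamma(t))$ almost everywhere on that set. As
$\Leb^1(K_q)=(2/3)^q\to0$, the equation holds almost everywhere on $(0,1)$. Being Lipschitz, $\gamma$
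is absolutely continuous, and so it is an integral curve of $v$. \qed

\subsection{Proof of Theorem \ref{t:main}}
On the torus, $W^{1,d}\cap C^0$ embeds continuously in $W^{1,r}\cap L^s$. Hence the field $u$ of
Theorem~\ref{t:join} has the required regularity. Choose distinct points $y_1,\dots,y_N\in\T^d$. For
every representative $v$ and every $x\in\T^d$, Theorem~\ref{t:join} gives an integral curve of $v$
from $x$ to each $y_i$. These $N$ curves are distinct because they end at different points. \qed

\begin{thebibliography}{BCDL21}

\bibitem[Amb04]{A04}
L.~Ambrosio, \emph{Transport equation and Cauchy problem for BV vector fields},
Invent. Math. \textbf{158} (2004), 227--260.

\bibitem[Amb08]{A08}
L.~Ambrosio, \emph{Transport equation and Cauchy problem for non-smooth vector fields},
in Calculus of Variations and Nonlinear Partial Differential Equations,
Lecture Notes in Math. \textbf{1927}, Springer, 2008, 1--41.

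\bibitem[BCDL21]{BCDL}
E.~Bru\`e, M.~Colombo and C.~De Lellis, \emph{Positive solutions of transport equations and classical
nonuniqueness of characteristic curves}, Arch. Ration. Mech. Anal. \textbf{240} (2021), 1055--1090.

\bibitem[BCK24]{BCK}
E.~Bru\`e, M.~Colombo and A.~Kumar, \emph{Sharp nonuniqueness in the transport equation with Sobolev
velocity field}, arXiv:2405.01670.

\bibitem[CC21]{CC}
L.~Caravenna and G.~Crippa, \emph{A directional Lipschitz extension lemma, with applications to
uniqueness and Lagrangianity for the continuity equation}, Comm. Partial Differential Equations
\textbf{46} (2021); arXiv:1812.06817.

\bibitem[CK26]{CK}
R.~Colombo and A.~Kumar, \emph{Sharpness of the Osgood criterion for the continuity equation with
divergence-free vector fields}, arXiv:2601.12096.

\bibitem[CS26]{CS}
R.~Colombo and M.~Sorella, \emph{On the optimal uniqueness of signed solutions for the continuity
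equation with Sobolev velocity fields}, arXiv:2612.02149.

\bibitem[DL89]{DPL}
R.~J.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev
spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem[Kum24]{K}
A.~Kumar, \emph{Nonuniqueness of trajectories on a set of full measure for Sobolev vector fields},
Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2301.05185.

\bibitem[MS18]{MS}
S.~Modena and L.~Sz\'ekelyhidi Jr., \emph{Non-uniqueness for the transport equation with Sobolev
vector fields}, Ann. PDE \textbf{4} (2018).

\bibitem[PS23]{PS}
J.~Pitcho and M.~Sorella, \emph{Almost everywhere nonuniqueness of integral curves for
divergence-free Sobolev vector fields}, SIAM J. Math. Anal. \textbf{55} (2023); arXiv:2108.03194.

\end{thebibliography}

\end{document}
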